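\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf Periodic KPP equations: when can the advection be reversed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a periodic Fisher-KPP equation with growth rate $r$ and advection $b$. Boutillon, Hamel and Roques showed that replacing $b$ by $-b$ preserves the ability of persistence, and merely exchanges the two spreading speeds, if $r$ and $b$ have a common axis of symmetry or if $r$ is an affine function of $b$. We determine all real analytic pairs $(r,b)$ for which this invariance holds and survives small changes of the mean and the amplitude of $r$. There are exactly three classes: the two known ones, and a third one in which $r$ has a shorter period than $b$. The third class contains drifts built from elliptic functions. The classification becomes false if either coefficient is only $\mcc^\infty$, or if the amplitude of $r$ is kept fixed.
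\end{abstract}

\noindent\textbf{Keywords:} KPP equation; advection; spreading speeds; Hill's equation; inverse spectral problem.

\medskip
\noindent\textbf{MSC 2020:} 35K57, 34A55, 34E20, 92D25.

\tableofcontents

\section{Introduction}

Consider a species which invades a periodic habitat while being carried by a periodic drift. Its density solves
\begin{equation}\label{eq:KPP}
\partial_tu=\partial_{xx}u-\partial_x(b(x)u)+f(x,u),\quad t>0,\ x\in\R.
\end{equation}
This paper is about two questions.
\begin{enumerate}
\item In which habitats can the drift be reversed with no effect on persistence and spreading, other than an exchange of left and right?
\item Do the sufficient conditions found in~\cite{BHR25} account for all these habitats?
\end{enumerate}

\subsubsection*{Main assumptions}

We adopt the framework of~\cite{BHR25}. All coefficients are $1$-periodic in $x$, the drift $b$ is of class $\mcc^{1,\alpha}$, and $f$, $\partial_uf$ are locally $\alpha$-H\"older continuous. Moreover $f(x,0)=0$, the ratio $f(x,u)/u$ decreases in $u>0$, and $f(x,u)\le b'(x)u$ for large $u$. The intrinsic growth rate is $r:=\partial_uf(\cdot,0)$, and we write $\overline b:=\int_0^1b$. The word \emph{analytic} means real analytic.

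\subsubsection*{Characterization of persistence and spreading}

For $\lambda\in\R$, let $k_\lambda[r;b]$ be the unique real number for which
\begin{equation}\label{eq:eig}
\psi''+(b+2\lambda)\psi'+(\lambda^2+\lambda b+r)\psi=k_\lambda[r;b]\,\psi
\end{equation}
has a positive $1$-periodic solution. Being a simple eigenvalue, it is analytic in $\lambda$. The population persists exactly when $k_0[r;b]>0$. Its rightward and leftward spreading speeds are then given by the Freidlin-G\"artner formulas~\cite{BHN08,GF79,Wei02}
\begin{equation}\label{eq:FG}
c_\pm[r;b]=\min_{\lambda>0}\frac{k_{\pm\lambda}[r;b]}{\lambda}.
\end{equation}
When $k_0[r;b]\le0$, one sets $c_\pm[r;b]=-\infty$.

Boutillon, Hamel and Roques~\cite[Theorem~2.2]{BHR25} proved that
\begin{equation}\label{eq:rev}
k_0[r;b]=k_0[r;-b]\quad\hbox{and}\quad c_+[r;b]=c_-[r;-b]
\end{equation}
under either of the following conditions:
\begin{enumerate}[label=$(\roman*)$]
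\item $r(x_0-\cdot)=r$ and $b(x_0-\cdot)=b$ for some $x_0\in\R$;
\item $r=\beta_0+\gamma b$ for some $\beta_0,\gamma\in\R$.
\end{enumerate}
They also showed that~\eqref{eq:rev} can fail. To our knowledge, no converse has been obtained.

For a single pair $(r,b)$, the relations~\eqref{eq:rev} are two scalar equations, which may hold by accident. Conditions $(i)$ and $(ii)$ give more, since they are unaffected when $r$ is replaced by $\beta+sr$, that is, when the mean and the amplitude of the growth rate vary and the drift is kept fixed. We prove the converse for this family.

\section{Main results}

\subsection{The classification}

A third condition is needed:
\begin{enumerate}[label=$(\roman*)$,start=3]
\item there is $a\in\R$ such that, for all $x\in\R$,
$$r(x+a)=r(x)\quad\hbox{and}\quad b(x+a)^2+2b'(x+a)=b(x)^2-2b'(x).$$
\end{enumerate}
Constant drifts satisfy it with $a=0$.

\begin{theorem}\label{thm:main}
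Let $r$ and $b$ be analytic and $1$-periodic. The following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item One has $c_+[\beta+sr;b]=c_-[\beta+sr;-b]>-\infty$ for all $(\beta,s)$ in some nonempty open subset of $\R^2$.
\item One has $k_\lambda[sr;b]=k_{-\lambda}[sr;-b]$ for all $\lambda,s\in\R$. In particular, every pair $(\beta+sr,b)$ satisfies~\eqref{eq:rev}.
\item One of the conditions $(i)$, $(ii)$, $(iii)$ holds.
\end{enumerate}
The implications $(c)\Rightarrow(b)\Rightarrow(a)$ hold for all $1$-periodic $r\in\mcc^{0,\alpha}(\R)$ and $b\in\mcc^{1,\alpha}(\R)$.
\end{theorem}

No genericity is assumed: the critical points of $r$ may be degenerate, and its critical values may coincide. In two natural situations the list simplifies. In the first one, we obtain the exact converse of~\cite[Theorem~2.2]{BHR25}.

\begin{corollary}\label{cor}
Let $r$ and $b$ be analytic, nonconstant and $1$-periodic.
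\begin{enumerate}
\item If $r$ and $b$ have the same minimal period, then $(a)$ holds if and only if $(i)$ or $(ii)$ holds.
\item If $\overline b=0$, then $(a)$ holds if and only if $(i)$ or $(ii)$ holds, or $r(\cdot+a)=r$ and $b(\cdot+a)=-b$ for some $a\in\R$.
\end{enumerate}
\end{corollary}

When $\overline b\ne0$, condition $(iii)$ does not reduce to a symmetry of~\eqref{eq:KPP}.

\begin{proposition}\label{prop:elliptic}
Let $m\ge3$ be an integer, let $\zeta$ be the Weierstrass zeta function of the lattice $\Z+\mathrm i\Z$, and set
$$b(x):=2\zeta\Big(x+\frac{\mathrm i}2+\frac1m\Big)-2\zeta\Big(x+\frac{\mathrm i}2\Big)-2\zeta\Big(\frac1m\Big).$$
Then $b$ is real-valued, analytic and $1$-periodic, and $-b$ is not a translate of $b$. Nevertheless $(iii)$, and therefore~\eqref{eq:rev}, holds for every $1/m$-periodic $r\in\mcc^{0,\alpha}(\R)$.
\end{proposition}

This example rests on a known fact: Darboux transformations act by translations on the one-gap Lam\'e potential~\cite{DF98,FMRS02}.

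\subsection{Sharpness of the assumptions}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item There is a pair with $r$ analytic and $b\in\mcc^\infty(\R)$, and another with $r\in\mcc^\infty(\R)$ and $b$ analytic, which satisfy $(b)$ but not $(c)$.
\item Let $b\in\mcc^\infty(\R)$ be $1$-periodic, let $\omega>-\min b$ and let $\beta,\delta\in\R$. Then~\eqref{eq:rev} holds for
\begin{equation}\label{eq:family}
r=\beta+\frac{b^2}4-\frac{(b+\omega)^2}{16}-\frac{b''}{2(b+\omega)}+\frac{(b')^2+\delta}{4(b+\omega)^2}.
\end{equation}
If $b$ has minimal period $1$ and no axis of symmetry, then $(c)$ fails for all but countably many~$\delta$.
\end{enumerate}
\end{proposition}

Thus neither analyticity nor the parameter $s$ can be removed from Theorem~\ref{thm:main}. We do not classify the $\mcc^\infty$ pairs which satisfy $(b)$. For general coefficients, we have the following criterion. Let $\Delta[Q](E)$ be the discriminant of Hill's equation $-\phi''+Q\phi=E\phi$, that is, the trace of its transfer matrix over $[0,1]$, and set
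$$U^\pm:=\frac{b^2}4\pm\frac{b'}2.$$

\begin{proposition}\label{prop:hill}
For $1$-periodic $r\in\mcc^{0,\alpha}(\R)$ and $b\in\mcc^{1,\alpha}(\R)$, the following are equivalent:
\begin{enumerate}
\item $c_+[\beta+r;b]=c_-[\beta+r;-b]>-\infty$ for all $\beta$ in some nonempty open interval;
\item $k_\lambda[r;b]=k_{-\lambda}[r;-b]$ for all $\lambda\in\R$;
\item $\Delta[U^+-r]=\Delta[U^--r]$.
\end{enumerate}
\end{proposition}

As $s\to\pm\infty$, this criterion turns Theorem~\ref{thm:main} into a semiclassical inverse problem. We borrow from Gurarie~\cite{Gur95} and Colin de Verdi\`ere~\cite{CdV11} the idea of inverting Bohr-Sommerfeld actions by the Abel transform. These works assume distinct critical values, and the recent result of~\cite{FHS26} on potentials with lower order terms concerns even single wells. Here the main difficulty is that different wells may exchange their spectra, as they do in case $(iii)$. We control these exchanges by a parity argument, in the spirit of the mountain climbing theorem~\cite{GPY89}, and then by comparing two Minkowski decompositions of one polytope.

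\paragraph{Outline of the paper.} Section~\ref{s:hill} proves Proposition~\ref{prop:hill} and all of Theorem~\ref{thm:main} except $(b)\Rightarrow(c)$, which occupies Section~\ref{s:nec}. The remaining statements are proved in Section~\ref{s:other}. Appendix~\ref{s:app} contains two computations which are needed only when $r$ has an extremum of order $6,10,14,\dots$

\section{Reduction to Hill's equation: proof of Proposition~\ref{prop:hill} and of the sufficiency in Theorem~\ref{thm:main}}\label{s:hill}

Recall from~\cite{MW66} that $\Delta[Q]$ is entire, and that it decreases from $+\infty$ to $2$ on the half-line of those $E$ for which a positive solution exists. It determines the periodic eigenvalues with their multiplicities. It is unchanged when $Q$ is translated or reflected. We also use Darboux's identity (see~\cite{Dei78}): for every $1$-periodic $w\in\mcc^1(\R)$,
\begin{equation}\label{eq:darboux}
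\Delta[w^2+w']=\Delta[w^2-w'].
\end{equation}
Indeed, for $E\neq0$, the map $\phi\mapsto\phi'-w\phi$ is an isomorphism between the two solution spaces, and it commutes with the translation by $1$.

\begin{proof}[Proof of Proposition~\ref{prop:hill}]
We make the change of unknown used in~\cite{BHR25,Nad10}. If $\psi$ is the eigenfunction in~\eqref{eq:eig}, then $\phi:=\psi\exp(\lambda x+\frac12\int_0^xb)$ is positive and satisfies
$$-\phi''+(U^+-r)\phi=-k_\lambda[r;b]\,\phi,\qquad\phi(\cdot+1)=e^{\lambda+\overline b/2}\phi.$$
Hence $-k_\lambda[r;b]$ is the smallest root of $\Delta[U^+-r]=2\cosh(\lambda+\overline b/2)$. Likewise, $-k_{-\lambda}[r;-b]$ is the smallest root of $\Delta[U^--r]=2\cosh(\lambda+\overline b/2)$. So item 3 implies item 2, which implies item 1 by~\eqref{eq:FG}.

Assume item 1, and let $c(\beta)$ be the common speed. By~\eqref{eq:FG}, $c$ is a minimum of affine functions of $\beta$ with slopes $1/\lambda$. Thus it is concave, and wherever it is differentiable, both minima are attained at $\lambda=1/c'(\beta)$. For this $\lambda$ we get $k_\lambda[r;b]=k_{-\lambda}[r;-b]$. Distinct $\beta$ give distinct $\lambda$, because $\beta=\lambda\partial_\lambda k_\lambda-k_\lambda$ at a minimizer. Each value of $k_\lambda$ comes from at most two values of $\lambda$. The two discriminants therefore agree on an uncountable set, hence everywhere.
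\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(a)\Leftrightarrow(b)$ and $(c)\Rightarrow(b)$]
The functions $\Delta[U^\pm-sr](E)$ are entire in $(s,E)$. By Proposition~\ref{prop:hill}, both $(a)$ and $(b)$ are then equivalent to
\begin{equation}\label{eq:iso}
\Delta[U^+-sr]=\Delta[U^--sr]\quad\hbox{for all }s\in\R.
\end{equation}
Under $(i)$ the two potentials are reflections of each other, and under $(iii)$ they are translates. Under $(ii)$ they equal $w^2\pm w'-s\beta_0-s^2\gamma^2$ with $w=b/2-s\gamma$, and~\eqref{eq:darboux} applies.
\end{proof}

\section{Necessity of the three conditions: end of the proof of Theorem~\ref{thm:main}}\label{s:nec}

In this section $r$ and $b$ are analytic and satisfy $(b)$. We may assume that $V:=-r$ is not constant, since otherwise $(ii)$ holds. Properties $(b)$ and $(c)$ are invariant under $(r,b)\mapsto(l^{-2}r(\cdot/l),l^{-1}b(\cdot/l))$, so we may also assume that $1$ is the least common period of $r$ and $b$. Let $1/m$ be the minimal period of $V$. By~\eqref{eq:iso}, for every $h>0$ the operators
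$$H^\pm:=-h^2\frac{d^2}{dx^2}+V+h^2U^\pm$$
have the same eigenvalues on $\R/\Z$, with multiplicities. The same is true with $-V$ in place of $V$. From now on, $c$ denotes a local extremum of $V$, and $U,\widetilde U$ are analytic $1$-periodic functions.

\subsection{Invariants attached to an extremum}

We use the Bohr-Sommerfeld rules to all orders, in the following form (see~\cite{CdV05,CdV11}, and~\cite{HS84} for the decoupling of the wells). Let $Q$ be smooth on $\R/\Z$, and let $E$ range near a regular value in $(\min Q,\max Q)$. The components $J$ of $\{Q\le E\}$ are called wells. Up to $O(h^\infty)$, the eigenvalues of $-h^2d^2/dx^2+Q$ in this range, with multiplicities, form the disjoint union over all wells of the solutions of $S_J(E,h)\in\pi h(\Z+\frac12)$, where
$$S_J(E,h)\sim\int_J\sqrt{E-Q}\,dx+\frac12\sum_{j\ge1}h^{2j}\sum_i\Big(\frac d{dE}\Big)^{i-1}\int_J\frac{\Omega_{j,i}[Q]}{\sqrt{E-Q}}\,dx.$$
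This is locally uniform for smooth families of potentials. Here $\Omega_{j,i}[Q]$ is a universal polynomial in the derivatives of $Q$, homogeneous of degree $i-j$. The first two of the polynomials $\Omega_j:=\sum_it^i\Omega_{j,i}$ are~\cite{Dun32,KLR67}
$$\Omega_1[Q]=-\frac{t^2}{12}Q'',\qquad\Omega_2[Q]=\frac{7t^4}{1440}(Q'')^2-\frac{t^3}{288}Q''''.$$
(The term $t^3Q''''$ is often written $t^4Q'Q'''$, which gives the same action.)

We take $Q=V+h^2U$ and define polynomials $K_j[U]$ in $t$ by the formal identity
\begin{equation}\label{eq:K}
e^{-th^2U}\Big(1+\sum_{j\ge1}h^{2j}\Omega_j[V+h^2U]\Big)=1+\sum_{j\ge1}h^{2j}K_j[U].
\end{equation}
By Taylor expansion, $S_J$ is given by the formula above, with $V$ in place of $Q$ and $K_j[U]$ in place of $\Omega_j[Q]$. Set
$$\partial:=\frac1{V'}\frac d{dx},\qquad\D(t^ig):=\partial^{i-1}\Big(\frac g{V'}\Big),\qquad\rho_j[U]:=\D K_j[U],$$
where $\D$ is extended by linearity. Each $\rho_j[U]$ is a $1$-periodic meromorphic function on $\R$. Replacing $V$ by $-V$ multiplies it by $(-1)^j$, by the homogeneity of the $\Omega_{j,i}$. From~\eqref{eq:K},
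\begin{equation}\label{eq:rho12}
\rho_1[U]-\rho_1[0]=-\frac U{V'},\quad\rho_2[U]-\rho_2[0]=\frac{\partial\sigma[U]}{12},\quad\sigma[U]:=\frac{6U^2-U''}{V'}+\partial\Big(\frac{UV''}{V'}\Big).
\end{equation}

Let $c$ be an extremum of order $2q$. There is an analytic germ $X_c$ with $X_c(0)=c$, $X_c'(0)>0$ and $V(X_c(z))=V(c)\pm z^{2q}$. We write $E=V(X_c(z))$ and $\eps=|E-V(c)|=z^{2q}$, with $z>0$. The \emph{jump} of a meromorphic function $\rho$ at $c$ is the function of $E$ given by
$$[\rho]_c:=\rho(X_c(z))-\rho(X_c(-z)).$$
It is an odd Laurent series in $z$, so \emph{a jump contains no integer power of $\eps$}. Also $[\partial\rho]_c=\frac d{dE}[\rho]_c$. A dot will stand for $d/dE$.

Let $\mP_c$ be the linear span of $\eps^{-3/2},\eps^{-5/2},\dots$ We write $(c,U)\sim(c',\widetilde U)$ if $c$ and $c'$ are both minima or both maxima, $V(c)=V(c')$, and
$$[x]_c=[x]_{c'},\qquad\big[\rho_j[U]\big]_c-\big[\rho_j[\widetilde U]\big]_{c'}\in\mP_c\quad\hbox{for }1\le j\le4.$$
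This is an equivalence relation. The equality of the widths $[x]_c$ and $[x]_{c'}$ forces $c$ and $c'$ to have the same order.

\begin{lemma}\label{lem:count}
Every equivalence class contains as many pairs $(c,U^+)$ as pairs $(c,U^-)$, where $c$ is counted modulo $1$.
\end{lemma}

\begin{proof}
We treat minima. Maxima are handled by changing $V$ to $-V$.

\emph{Step 1.} Fix a regular value $E\in(\min V,\max V)$. We claim that the formal series $S_J^+(E,h)$ of $H^+$ are a permutation of the formal series $S_J^-(E,h)$ of $H^-$. Otherwise, let $\mathcal S$ be the set of series which occur a different number of times in the two lists. Let $S\in\mathcal S$ have the largest constant term, and choose $h_n\to0$ with $S(h_n)=\pi h_n(n+\frac12)+O(h_n^\infty)$. For any series $\widetilde S$ in the lists, let $d_n(\widetilde S)$ be the distance from $\widetilde S(h_n)/(\pi h_n)$ to $\Z+\frac12$.

For $\widetilde S\in\mathcal S$ we have $\widetilde S(h_n)/(\pi h_n)=\vartheta(n+\frac12)+O(h_n)$, where $\vartheta\in(0,1]$ is the ratio of the constant terms. By Dirichlet's theorem, we may pass to a subsequence along which $\vartheta n\to0$ modulo $1$ for each of these ratios. If $\vartheta<1$, then $d_n(\widetilde S)\to(1-\vartheta)/2>0$. If $\vartheta=1$ and $\widetilde S\ne S$, then $d_n(\widetilde S)$ is of exact order $h_n^{2j-1}$, where $h^{2j}$ is the first power at which the series differ. After a further extraction, there is $M$ such that every series in the lists satisfies either $d_n=O(h_n^\infty)$ or $d_n\ge h_n^M$.

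For large $n$, the number of eigenvalues of $H^\pm$ within distance $h_n^{M+2}$ of $E$ is then the number of wells with $d_n(S_J^\pm)=O(h_n^\infty)$. The series outside $\mathcal S$ contribute equally to the two numbers, and $S$ is the only element of $\mathcal S$ which contributes. So the two numbers differ, a contradiction.

\emph{Step 2.} Let $E_*$ be the value of $V$ at a local minimum. On a small interval $(E_*,E_*+\eps_0)$, the coefficients of the $S_J^\pm$ are analytic in $E$. One permutation in Step~1 serves for uncountably many $E$, hence on the whole interval. It preserves the set of wells whose leading action tends to $0$ as $E\to E_*$. These are the wells which shrink to the local minima at level $E_*$.

\emph{Step 3.} For the well $J$ around such a minimum $c$, a change of variable gives $\int_Jg\,(E-V)^{-1/2}dx=\mathcal A[g/V']_c$, where $\mathcal A\psi(\eps):=\int_0^\eps\psi(\eps')(\eps-\eps')^{-1/2}d\eps'$. The formula
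$$\mathcal A\eps^\nu=\sqrt\pi\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+3/2)}\,\eps^{\nu+1/2}$$
extends $\mathcal A$ termwise to series of noninteger powers. The extension commutes with $d/dE$, and its kernel is $\mP_c$. Therefore
$$2S_J^\pm\sim\mathcal A[x]_c+\sum_{j\ge1}h^{2j}\mathcal A\big[\rho_j[U^\pm]\big]_c.$$
Since widths are bounded, the permutation of Step~2 matches equivalent pairs.
\end{proof}

We call an extremum of order $2q$ \emph{resonant} if $q$ is odd and $q\ge3$. We also set $p:=(V')^2$ and $Z:=[p]_c$.

\begin{lemma}\label{lem:same}
Let $(c,U)\sim(c,\widetilde U)$ and $F:=(U-\widetilde U)/V'$. Then $[F]_c=0$, so that $F$ is a function of $E$ near $c$. Moreover,
\begin{equation}\label{eq:W}
\big[\sigma[U]-\sigma[\widetilde U]\big]_c=6F\,[U+\widetilde U]_c-\frac d{dE}(\dot FZ)=C\eps^{-1/2}
\end{equation}
for a constant $C$, which vanishes if $c$ is not resonant.
\end{lemma}

\begin{proof}
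By~\eqref{eq:rho12}, $[F]_c\in\mP_c$. As $[F]_c=O(z^{1-2q})=o(\eps^{-1})$, it vanishes. Since $(FV')''/V'=\partial(p\,\partial F+FV'')$, we have $\sigma[U]-\sigma[\widetilde U]=6F(U+\widetilde U)-\partial(p\,\partial F)$. This gives the first equality in~\eqref{eq:W}.

Call $W$ this jump. Being even in $z$, $F$ is $O(z^{2-2q})$, while $Z=O(z^{4q-1})$. Hence $W=O(z^{1-2q})=o(\eps^{-1})$. As $\dot W\in\mP_c$ and $W$ has no constant term, $W=C\eps^{-1/2}=Cz^{-q}$. If $q$ is even, then $C=0$ because $W$ is odd in $z$. If $q=1$, then $F$ is analytic in $E$, so $W=O(z)$ and again $C=0$.
\end{proof}

\begin{lemma}\label{lem:self}
If $b$ is not constant and $(c,U^+)\sim(c,U^-)$ for some extremum $c$, then $(i)$ or $(ii)$ holds.
\end{lemma}

\begin{proof}
Here $F=b'/V'=\partial b$. By Lemma~\ref{lem:same}, $[b]_c$ is constant, hence zero. Thus $U^++U^-=b^2/2$ has no jump, and~\eqref{eq:W} integrates to
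\begin{equation}\label{eq:FZ}
\dot FZ=C'\eps^{1/2}.
\end{equation}
We have $C'=0$, by Lemma~\ref{lem:same} if $c$ is not resonant and by Lemma~\ref{lem:A1} otherwise. So $\dot F\equiv0$ or $Z\equiv0$. In the first case $b'$ is a nonzero constant multiple of $r'$, which is $(ii)$. In the second case $X_c'$ is even, so $X_c(-z)=2c-X_c(z)$. Then $V$ and $b$ are even about $c$, near $c$ and hence on $\R$. This is $(i)$.
\end{proof}

It remains to find such an extremum when $(iii)$ fails.

\subsection{Level curves and a parity argument}

We first construct an angular variable for $V$.

\begin{lemma}\label{lem:theta}
One can write $V=\Phi\circ\theta$, where $\Phi$ and $\theta$ are analytic, $\Phi$ is even and $1$-periodic, $\theta(x+1)=\theta(x)+1$, and the following holds. If $y,\widetilde y:\R\to\R$ are analytic and onto, and $V\circ\widetilde y=V\circ y$, then
$$\theta\circ\widetilde y=\pm\,\theta\circ y+\kappa$$
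for some $\kappa$ in the group $\Lambda$ of periods of $\Phi$.
\end{lemma}

\begin{proof}
Call a nonconstant analytic function $v$ \emph{admissible} if $v\circ\widetilde y=\pm v\circ y+\mathrm{const}$ for every such pair $(y,\widetilde y)$. The function $V$ is admissible. The pair $(x,x+1)$ shows that, for admissible $v$, either $v$ is $2$-periodic or $v(\cdot+1)-v$ is a nonzero constant.

In the first case, let $[A-B,A+B]$ be the range of $v$. Then $v=A+B\cos v_1$ with $v_1$ analytic on $\R$. Indeed, $v_1$ exists locally because a nonnegative analytic function of one variable has an analytic square root. Two local choices differ by a sign and a multiple of $2\pi$, so they can be patched. For each pair $(y,\widetilde y)$, the functions $v\circ y$ and $v\circ\widetilde y$ have the same range as $v$, whence $\cos(v_1\circ\widetilde y)=\pm\cos(v_1\circ y)$. By analyticity, $v_1$ is admissible. Furthermore $v'=-Bv_1'\sin v_1$, and $|\sin v_1|$ is $1$-periodic and vanishes somewhere. So $v_1'$ has fewer zeros than $v'$ in $[0,1)$, counted with multiplicity.

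Starting from $V$, we therefore reach the second case after a positive finite number of steps. Dividing the last function by $v(\cdot+1)-v$ gives $\theta$. Then $V=\Phi\circ\theta$, where $\Phi$ is even because it factors through a cosine. Finally, the identity $\Phi(\pm\tau+\kappa)=\Phi(\tau)$ shows that $\kappa\in\Lambda$. In particular $1\in\Lambda$.
\end{proof}

The pair $(x,x+1/m)$ gives $\theta(x+1/m)=\theta(x)+1/m$ and $1/m\in\Lambda$.

Consider the analytic set $\mathcal X_n:=\{y\in\R^n:V(y_1)=\dots=V(y_n)\}$. Near each of its points it has equations $\pm z_1^{l_1}=\dots=\pm z_n^{l_n}$. There it consists of finitely many branches $z_i=\pm\tau^{l/l_i}$, with $l$ the least common multiple of the $l_i$, unless the point is isolated. Separating the branches yields a one-dimensional analytic manifold without boundary, which maps properly to $\R^n$. We call its components \emph{paths}. An analytic identity which holds on an arc of a path holds on the whole path. The quotient of the manifold by $\Z^n$ is compact. So a path is either a circle, or a line whose stabilizer in $\Z^n$ is generated by a nonzero vector.

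We now select a particular path of $\mathcal X_2$. Let
$$\xi(\tau):=\min\theta^{-1}(\tau),\qquad\eta(\tau):=\max\theta^{-1}(\tau).$$
These functions are analytic near the regular values of $\theta$, and their derivatives are $1/m$-periodic. As $\Lambda/\Z$ is finite, we can fix $\tau_0$ with two properties. First, $\kappa\pm\tau_0$ is a regular value of $\theta$ for all $\kappa\in\Lambda$. Second, two of the functions $\xi'(\kappa+\cdot)$, $\kappa\in\Lambda$, agree at $\tau_0$ only if they agree near $\tau_0$. Choose $\kappa_1,\kappa_2\in\Lambda$ such that
\begin{equation}\label{eq:max}
\eta'(\kappa_1-\tau_0)=\max_{\kappa\in\Lambda}\eta'(\kappa-\tau_0),\qquad\xi'(\kappa_2+\tau_0)=\max_{\kappa\in\Lambda}\xi'(\kappa+\tau_0).
\end{equation}
The set $\{\theta(y_1)+\theta(y_2)=\kappa_1+\kappa_2\}$ is contained in $\mathcal X_2$, and $\tau:=\theta(y_2)-\kappa_2$ is a proper function on it. The fiber over $\tau_0$ is $\theta^{-1}(\kappa_1-\tau_0)\times\theta^{-1}(\kappa_2+\tau_0)$, which consists of an odd number of regular points. A circle contains an even number of them, and so does a line on which $\tau$ has the same limit at both ends. Hence the set contains a path $\G$ along which $\tau$ runs from $-\infty$ to $+\infty$.

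For $i,j\in\Z$, let $\G_{ij}:=\G+(i/m,j/m)$. This path corresponds to $(\kappa_1+i/m,\kappa_2+j/m)$, which also satisfies~\eqref{eq:max}. Along it, $y_2-y_1$ runs from $-\infty$ to $+\infty$, so it meets the diagonal at some point $(c,c)$. As $V$ is not injective near $c$, this point is an extremum, and the branch is $(X_c(-z),X_c(z))$. The exchange of $y_1$ and $y_2$ therefore maps the line $\G_{ij}$ to itself and reverses its orientation. It has only one fixed point, so $\G_{ij}$ meets the diagonal only once. We denote this extremum by $c_{ij}$.

\begin{lemma}\label{lem:parity}
Let $c=c_{ij}$. The extrema $c'\notin c+\frac1m\Z$ such that $(c',\widetilde U)\sim(c,U)$, counted modulo $1$, are even in number.
\end{lemma}

\begin{proof}
Renaming $\kappa_1$ and $\kappa_2$, we assume that $i=j=0$. For such a $c'$, let $\mathcal T_{c'}$ be the path of $\mathcal X_4$ which contains the branch
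\begin{equation}\label{eq:branch}
\big(X_c(-z),X_c(z),X_{c'}(-z),X_{c'}(z)\big).
\end{equation}
Its first two coordinates map it into $\G$. The equality of the widths gives
\begin{equation}\label{eq:width}
y_2-y_1=y_4-y_3\quad\hbox{on }\mathcal T_{c'}.
\end{equation}
The involution $\iota(y):=(y_2,y_1,y_4,y_3)$ preserves $\mathcal T_{c'}$ and reverses its orientation.

\emph{The path $\mathcal T_{c'}$ is a circle.} Suppose that it is a line, and let $d$ generate its stabilizer. Then $\iota(d)=-d$, and~\eqref{eq:width} shows that $d$ is a nonzero multiple of $(-1,1,-1,1)$. We orient the line so that $y_2,y_4$ run from $-\infty$ to $+\infty$, and $y_1,y_3$ from $+\infty$ to $-\infty$. By Lemma~\ref{lem:theta}, there are $\kappa_3,\kappa_4\in\Lambda$ such that
$$\theta(y_1)=\kappa_1-\tau,\quad\theta(y_2)=\kappa_2+\tau,\quad\theta(y_3)=\kappa_3-\tau,\quad\theta(y_4)=\kappa_4+\tau.$$
Consider the first point where $\tau=\tau_0$. Before it, each $y_l$ has swept a half-line on which $\theta$ avoids its value at that point. So $y_2,y_4$ are given by $\xi$, and $y_1,y_3$ by $\eta$, at this point and therefore nearby. Differentiating~\eqref{eq:width}, we get
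$$\xi'(\kappa_2+\tau_0)+\eta'(\kappa_1-\tau_0)=\xi'(\kappa_4+\tau_0)+\eta'(\kappa_3-\tau_0).$$
By~\eqref{eq:max}, $\xi'(\kappa_4+\tau_0)=\xi'(\kappa_2+\tau_0)$. By the choice of $\tau_0$, $y_4-y_2$ is then constant. This constant is a period of $V$ and equals $c'-c$, which was excluded.

\emph{The pairing.} On the circle $\mathcal T_{c'}$, the involution $\iota$ has exactly two fixed points. One is the center of~\eqref{eq:branch}. Since $\G$ meets the diagonal only once, the other lies over a point $(c,c,\widehat c,\widehat c)$. Near it, $V(y_3)=V(y_4)=V(y_2)$ and $y_4-y_3=y_2-y_1\not\equiv0$. Hence $\widehat c$ is an extremum of the same kind, level and width as $c$, and the branch there is~\eqref{eq:branch} with $\widehat c$ in place of $c'$. Distinct points of a path are distinct branches, so $\widehat c\ne c'$. Also $\widehat c\notin c+\frac1m\Z$, since otherwise the path would be a copy of the line $\G$.

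For $1\le l\le4$, the function
$$\Psi:=\rho_l[U](y_2)-\rho_l[U](y_1)-\rho_l[\widetilde U](y_4)+\rho_l[\widetilde U](y_3)$$
is meromorphic on $\mathcal T_{c'}$, and it equals an element of $\mP_c$ on~\eqref{eq:branch} for $z>0$. So $\Psi^2$ is a fixed rational function of $V(y_2)$ on the whole path. Near the second fixed point, $\Psi$ thus equals the same element of $\mP_c$, up to sign. This proves that $(\widehat c,\widetilde U)\sim(c,U)$.

The map $c'\mapsto\widehat c$ is an involution which commutes with integer translations. If $\widehat c=c'+n$ with $n\in\Z$, then $c'=c'+2n$, so $\widehat c=c'$, which is false. Hence the involution has no fixed point modulo $1$.
\end{proof}

\subsection{Two decompositions of one polytope}

Only the translates of $c_{ij}$ by periods of $V$ remain to be compared. We first transport all the invariants to one place. Fix a point of $\G$ where $V'(y_1)V'(y_2)\ne0$. Near it, $y_1$ and $y_2$ are analytic functions of $E=V(y_1)=V(y_2)$. Let $\mathcal O$ be the space of analytic germs in $E$ at this point. Let $\mP\subset\mathcal O$ be spanned by the functions $|E-E_*|^{-3/2-n}$, with $n\ge0$ an integer and $E_*\in\{\min V,\max V\}$. Let $\mQ\subset\mathcal O$ be spanned by the functions $|E-E_*|^{-1/2}$, for those of these two values which are attained at a resonant extremum. In the vector space $\mathcal O\times(\mathcal O/\mQ)\times(\mathcal O/\mP)^2$, define
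$$R(U):=\big(\rho_1[U],\sigma[U],\rho_3[U],\rho_4[U]\big)\circ y_2,\qquad L(U):=-\big(\rho_1[U],\sigma[U],\rho_3[U],\rho_4[U]\big)\circ y_1.$$
The first components of $R$ and $L$ are injective affine functions of $U$. We write $U_j:=U(\cdot+j/m)$.

\begin{lemma}\label{lem:transport}
One has $(c_{ij},U)\sim(c_{ij},\widetilde U)$ if and only if $L(U_i)+R(U_j)=L(\widetilde U_i)+R(\widetilde U_j)$.
\end{lemma}

\begin{proof}
Let $c=c_{ij}$. A jump $[\rho]_c$ of a periodic function extends meromorphically to $\G$ as $\rho(y_2+j/m)-\rho(y_1+i/m)$. So $L(U_i)+R(U_j)$ is the continuation of the jumps of $\rho_1[U]$, $\sigma[U]$, $\rho_3[U]$, $\rho_4[U]$.

Suppose that a jump equals $\eps^{1/2}T(E)$ with $T\ne0$ rational. Then $\pm(E-V(c))$ is the square of a real meromorphic function on $\G$. As $E$ takes all the values of $V$ on $\G$, this forces $V(c)\in\{\min V,\max V\}$. The formula for the jump then persists along $\G$, up to sign. With Lemma~\ref{lem:same}, this proves the direct implication.

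Conversely, $|E-E_*|^{1/2}$ has an analytic branch along $\G$ when $E_*\in\{\min V,\max V\}$. So an identity in $\mP$ or $\mQ$ can be continued back to $c$. The terms with $E_*\ne V(c)$ are analytic in $E$ there, and they must vanish, since a jump contains no integer power of $\eps$. We conclude with~\eqref{eq:rho12}.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $A_1,\dots,A_4$ be analytic $1$-periodic functions with the same norm in $L^2(0,1)$, and let $A_1\ne A_2$. If
\begin{equation}\label{eq:chord}
R(A_1)-R(A_2)=\mu\big(R(A_3)-R(A_4)\big)
\end{equation}
for some $\mu\in\R$, then $\{A_1,A_2\}=\{A_3,A_4\}$. The same holds for $L$.
\end{lemma}

\begin{proof}
The first component gives $g_1:=A_1-A_2=\mu(A_3-A_4)$. Thus all terms which are linear in the $A_l$ cancel in~\eqref{eq:chord}. With $g_2:=A_1+A_2-A_3-A_4$, the second component becomes
\begin{equation}\label{eq:g1g2}
(g_1g_2/V')\circ y_2\in\mQ.
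\end{equation}
It follows that $g_2=0$. This is immediate if $\mQ=\{0\}$, and it is Lemma~\ref{lem:A2} otherwise. The segments $[A_1,A_2]$ and $[A_3,A_4]$ are then parallel chords of a sphere with the same midpoint, so they coincide. The proof for $L$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(b)\Rightarrow(c)$]
Assume that $(iii)$ fails. In particular, $b$ is not constant. By Lemma~\ref{lem:self}, it suffices to find $c$ with $(c,U^+)\sim(c,U^-)$.

We begin with an observation:
\begin{equation}\label{eq:ric}
\hbox{two $1$-periodic solutions of $v^2+2v'=g$ with the same mean are equal.}
\end{equation}
Indeed, they agree at some point. Hence $U_j^+=U^+$ or $U_j^-=U^-$ implies $b(\cdot+j/m)=b$, that is, $j\in m\Z$. As $(iii)$ fails, the $2m$ functions $U_j^\pm$, $j\in\Z/m\Z$, are therefore distinct. They have the same $L^2$ norm, since $\int_0^1b^2b'=0$.

Set $L_i^\pm:=L(U_i^\pm)$, $R_j^\pm:=R(U_j^\pm)$ and
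$$\Pi^\pm:=\mathrm{conv}\{L_i^\pm\}_i+\mathrm{conv}\{R_j^\pm\}_j.$$
Distinct points of a sphere are in convex position. By the first component, each $L_i^\pm$ and each $R_j^\pm$ is thus a vertex of the corresponding convex hull. We use three standard facts about a sum of two polytopes. Each vertex of the sum has a unique decomposition, whose two terms are vertices. Each vertex of a summand occurs in such a decomposition. Along an edge of the sum, both terms change by multiples of the edge vector.

\emph{Step 1: $\Pi^+=\Pi^-$.} Let $L_i^++R_j^+$ be a vertex of $\Pi^+$, and let $c=c_{ij}$. Note that $(c+n/m,U)\sim(c,U_n)$. By Lemma~\ref{lem:transport} and the uniqueness of the decomposition, $(c+n/m,U^+)\sim(c,U^+)$ only for $n\in m\Z$. By Lemma~\ref{lem:parity}, the class of $(c,U^+)$ contains an odd number of pairs $(c',U^+)$. By Lemma~\ref{lem:count}, it contains an odd number of pairs $(c',U^-)$. By Lemma~\ref{lem:parity} again, one of these has $c'=c+n/m$. Thus
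\begin{equation}\label{eq:vertex}
L_i^++R_j^+=L_{i'}^-+R_{j'}^-\quad\hbox{with }i'=i+n,\ j'=j+n.
\end{equation}
So $\Pi^+\subset\Pi^-$, and the opposite inclusion follows by symmetry.

\emph{Step 2: two conserved quantities.} By~\eqref{eq:vertex}, each vertex carries unique labels $(i,j,i',j')\in(\Z/m\Z)^4$, and we may define
$$\ell:=i'+j=i+j',\qquad\Theta:=R_j^+-L_{i'}^-=R_{j'}^--L_i^+.$$
Move along an edge. By Lemma~\ref{lem:chord}, $j$ and $j'$ cannot both change, and neither can $i$ and $i'$. On the other hand, both pairs $(i,j)$ and $(i',j')$ change. If $j$ changes, then $j'$ is fixed, so $i'$ changes, so $i$ is fixed. If $j$ is fixed, then $i$ changes, so $i'$ is fixed. Thus one of the pairs $(i,j')$ and $(i',j)$ is fixed, and $\ell$ and $\Theta$ do not change. The graph of a polytope is connected, so $\ell$ and $\Theta$ are the same at all vertices.

\emph{Step 3: conclusion.} Some vertex has $j=0$, and some vertex has $j'=0$. Hence $R_0^+-L_\ell^-=\Theta=R_0^--L_\ell^+$, that is,
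$$L_\ell^++R_0^+=L_\ell^-+R_0^-.$$
By Lemma~\ref{lem:transport}, $(c_{\ell0},U^+)\sim(c_{\ell0},U^-)$, as required.
\end{proof}

\section{Consequences and examples: proofs of Corollary~\ref{cor} and Propositions~\ref{prop:elliptic} and~\ref{prop:sharp}}\label{s:other}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $r$ and $b$ have the same minimal period, the number $a$ in $(iii)$ is a period of $b$. Then $(iii)$ gives $b'=0$, which is excluded. Next, the condition on $b$ in $(iii)$ says that $b(\cdot+a)$ and $-b$ solve the same equation $v^2+2v'=g$. If $\overline b=0$, this is equivalent to $b(\cdot+a)=-b$, by~\eqref{eq:ric}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}]
Let $a=1/m$, $z=x+\mathrm i/2$ and $\wp=-\zeta'$. The addition formulas give
$$b=\frac{\wp'(z)-\wp'(a)}{\wp(z)-\wp(a)},\qquad\frac{b^2}4=\wp(z+a)+\wp(z)+\wp(a),\qquad\frac{b'}2=\wp(z)-\wp(z+a).$$
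So $b$ is real, $U^+=2\wp(z)+\wp(a)$ and $U^-=U^+(\cdot+a)$. This is the condition on $b$ in $(iii)$. As a function of $z$, $b$ is elliptic, with simple poles of opposite residues at $0$ and $-a$. A translation taking $b$ to $-b$ would exchange them, which requires $2a\in\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}, item 1]
Let $\chi(x)=\exp(-1/(1-(24x)^2))$ for $|x|<1/24$, and $\chi=0$ elsewhere. Let $g$ be the sum of the bumps $\chi(\cdot-n/6)$ over $n\in\{0,1,3\}+6\Z$. Take $(r,b)=(\cos12\pi x,g)$ or $(r,b)=(g,\cos12\pi x)$.

On each cell $|x-n/6|\le1/12$, the pair $(r,b)$ has one of two profiles, both even about the center of the cell. So $\Delta[U^+-sr]$ is the trace of a word in two transfer matrices $M_0,M_1\in SL_2(\R)$. The reflected potential $(U^--sr)(-x)$ is the potential $U^+-sr$ of the pair $(r(-x),b(-x))$, which has the same cells in the opposite order. So $\Delta[U^--sr]$ is the trace of the reversed word. It is classical that these traces are equal~\cite{Hor72}: the trace of a word is a polynomial in the traces of $M_0$, $M_1$ and $M_0M_1$, and these do not change when both matrices are transposed. Thus $(b)$ holds.

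The gaps between successive bumps are $1/6$, $2/6$, $3/6$. So $g$ has no axis of symmetry, and $(i)$ fails. Clearly $(ii)$ fails too. In $(iii)$, the translation by $a$ would preserve the support of $g$. This gives $a\in\Z$ and then $b'=0$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}, item 2]
We compose two Darboux transformations, as in second order supersymmetric quantum mechanics~\cite{AICD95}. Suppose first that $\delta=-16d^2$ with $d\in\R$. Set $v=(b+\omega)/4$ and $w_\pm=v\pm(v'-d)/(2v)$. For $r$ as in~\eqref{eq:family}, direct expansion gives
$$U^\pm-r+\beta=v^2\pm2v'+\frac{v''}{2v}+\frac{d^2-(v')^2}{4v^2}=w_\pm^2\pm w_\pm'\pm d$$
and $w_+^2-w_+'+d=w_-^2+w_-'-d$. Using~\eqref{eq:darboux} twice, we get $\Delta[U^+-r]=\Delta[U^--r]$. By analyticity in $\delta$, this holds for all $\delta\in\R$, and Proposition~\ref{prop:hill} yields~\eqref{eq:rev}.

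Now let $b$ have minimal period $1$ and no axis of symmetry. Then $(i)$ fails. The function $(b+\omega)^{-2}$ is not affine in $b$, so $(ii)$ holds for at most one $\delta$. Lastly, $(iii)$ requires $r$ to be $1/l$-periodic for some integer $l\ge2$. For each $l$ this happens for at most one $\delta$, since $(b+\omega)^{-2}$ is not $1/l$-periodic.
\end{proof}

\appendix

\section{Resonant extrema}\label{s:app}

At a resonant extremum, the term of order $h^4$ of the action does not determine the constant in~\eqref{eq:W}. We use the terms of order $h^6$ and $h^8$ instead. By~\eqref{eq:K}, the parts of $K_3[U]$ and $K_4[U]$ of degree at least two in $U$ are, respectively,
\begin{equation}\label{eq:K3}
-\frac{t^3}{24}\big(tV''U^2-2UU''+4U^3\big)
\end{equation}
and
\begin{equation}\label{eq:K4}
\begin{aligned}
&\frac{t^4}{2880}\big(14(U'')^2-28tV''UU''+7t^2(V'')^2U^2+10UU''''-5tV''''U^2\big)\\
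&\qquad-\frac{t^4}{72}\big(3U^2U''-tV''U^3\big)+\frac{t^4}{24}U^4.
\end{aligned}
\end{equation}
The definition of $\D$ also gives
\begin{equation}\label{eq:ibp}
\D(t^{i+1}V'g)=\D(t^ig').
\end{equation}
We write $g\asymp\widetilde g$ when $g/\widetilde g$ has a finite nonzero limit. All expansions below are convergent series in powers of $\eps$ or $x$, so they may be differentiated.

\begin{lemma}\label{lem:A1}
If $c$ is resonant and $(c,U^+)\sim(c,U^-)$, then $C'=0$ in~\eqref{eq:FZ}.
\end{lemma}

\begin{proof}
We may assume that $c$ is a minimum. Suppose that $C'\ne0$. Since $[b]_c=0$, $b$ is a power series in $\eps^{1/q}$, and $F=\dot b$. Hence $\dot F\asymp\eps^e$ with $e\ge1/q-2$, and $Z\asymp\eps^{1/2-e}$. The two values of $p$ at level $E$ are $P\pm Z/2$, where $P\asymp\eps^\nu$ and $\nu:=2-1/q$. As $Z=o(P)$, we have
$$u:=e+\nu\in[0,1/2),\quad\hbox{and so}\quad-2<e<-1.$$
We now estimate the jump of $\rho_3[U^+]-\rho_3[U^-]$.

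By~\eqref{eq:ibp}, $\D(t^6(V')^4)=3\D(t^4(V'')^2+t^3V'''')$, whence
$$\D\Omega_2[V]=\partial^3\Big(\frac1{120}V'(\partial V')^2-\frac1{864}\partial^2\big((V')^3\big)\Big).$$
The part of $\rho_3[U]$ which is linear in $U$ is the variation of this expression, at fixed $E$, when $V$ varies by $U$. When $V$ varies by $U^+-U^-=FV'$, the variation of $V'$ at fixed $E$ is $p\dot F$. The linear terms therefore contribute $\frac1{120}\,d^3Y/dE^3$ to the jump, where
$$Y:=\frac12\dot F\dot P\dot Z+\dot P\frac d{dE}(\dot FZ)+\dot Z\frac d{dE}(\dot FP)-\frac56\frac{d^2}{dE^2}(\dot FPZ).$$
The leading term of $Y$ is a nonzero multiple of $\eps^{\nu-3/2}$, times
$$\frac\nu2\Big(\frac12-e\Big)+\frac\nu2+\Big(\frac12-e\Big)u-\frac56\Big(\nu^2-\frac14\Big)=\nu\Big(\frac34-\frac\nu3\Big)+u\Big(\frac{1+\nu}2-u\Big)+\frac5{24}>0.$$
So this contribution is $\asymp\eps^{-5/2-1/q}$.

Let $M=b^2/4$. By~\eqref{eq:K3}, the nonlinear terms contribute $-\frac1{24}\,d^2/dE^2$ applied to
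$$\frac d{dE}(MF\dot Z)-M\frac d{dE}(2\dot FZ+F\dot Z)-F(2\ddot MZ+\dot M\dot Z)+F^3Z.$$
Since $M=O(1)$ and $F,\dot M=O(\eps^{e+1})$, this expression is $O(\eps^{-1/2})$, and its contribution is $O(\eps^{-5/2})$. The whole jump is thus $\asymp\eps^{-5/2-1/q}$. It does not belong to $\mP_c$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:A2}
In the proof of Lemma~\ref{lem:chord}, one has $g_2=0$ also when $\mQ\ne\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $g_2\ne0$. For any expression $G$, write
$$\langle G\rangle:=G[A_1]-G[A_2]-\mu G[A_3]+\mu G[A_4].$$
The relation~\eqref{eq:g1g2} and the relations $\langle\rho_3\rangle\circ y_2,\langle\rho_4\rangle\circ y_2\in\mP$ are identities in $x$ on an interval. They extend along $\R$, with analytic branches of $|V-E_*|^{1/2}$. Some level $E_*$ has a nonzero coefficient in~\eqref{eq:g1g2}. We place the origin at a resonant extremum of that level, of order $N=2q$. Then $g_1g_2\asymp x^{q-1}$, so
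$$g_1=\gamma_1x^{a_1}(1+O(x)),\quad g_2=\gamma_2x^{a_2}(1+O(x)),\quad\gamma_1\gamma_2\ne0,\quad a_1+a_2=q-1.$$
Moreover, \emph{if $\langle\rho_3\rangle$ or $\langle\rho_4\rangle$ has a pole at $0$, its order is a multiple of $q$}.

Let $\mu':=(1-\mu^{-2})/4$. For a symmetric bilinear form $B$ and a symmetric trilinear form $T$,
$$\langle B(U,U)\rangle=B(g_1,g_2),\qquad\langle T(U,U,U)\rangle=\mu'\,T(g_1,g_1,g_1)+\tfrac34T(g_1,g_2,A_1+\dots+A_4).$$
Similarly, $\langle U^4\rangle=O(|g_1g_2|+|g_1|^3)$. Next, $\D(t^ix^n)=O(x^{n+1-iN})$, and this is the exact order when $n+1<N$. By~\eqref{eq:ibp}, a factor $txV'$ in front of $x^n$ may be replaced by $n+1$. Finally, $x^lV^{(l)}=(N-1)_{l-1}\,xV'\,(1+O(x))$ for $l\le4$, where $(a)_l:=a(a-1)\cdots(a-l+1)$.

Applying these rules to~\eqref{eq:K3}, we find
$$\langle\rho_3\rangle=-\frac1{24}\D\Big(t^3\big(\gamma_1\gamma_2C_3x^{q-3}+4\mu'g_1^3+O(x^{q-2})\big)\Big),$$
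where $C_3:=(N-1)(q-2)-(a_1)_2-(a_2)_2$. This integer is positive, because $(a_1)_2+(a_2)_2\le(q-1)(q-2)$. For $0\le n\le q-3$, the pole of $\D(t^3x^n)$ has order strictly between $5q$ and $6q$. The two explicit terms must therefore cancel at leading order:
$$3a_1=q-3,\qquad4\mu'\gamma_1^3=-\gamma_1\gamma_2C_3.$$
With these relations, the same rules applied to~\eqref{eq:K4} give
$$\langle\rho_4\rangle=\frac{\gamma_1\gamma_2}{2880}\,\D\Big(t^4\big(C_4x^{q-5}+O(x^{q-4})\big)\Big),$$
where
\begin{align*}
C_4:={}&7(N-1)^2(q-4)(3q-4)+14(a_1)_2(a_2)_2-14(N-1)(q-4)\big((a_1)_2+(a_2)_2\big)\\
&+5\big((a_1)_4+(a_2)_4\big)-5(N-1)_3(q-4)+10C_3\big(3(a_1)_2-(N-1)(q-4)\big).
\end{align*}
Since $q$ is odd, the first term is odd. All the others are even, so $C_4\ne0$. Then $\langle\rho_4\rangle$ has a pole of order $7q+4$, which is not a multiple of $q$. This contradiction proves the lemma.
\end{proof}

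\begin{thebibliography}{99}
\footnotesize
\bibitem{AICD95} A.~A. Andrianov, M.~V. Ioffe, F.~Cannata, and J.-P. Dedonder. Second order derivative supersymmetry, $q$ deformations and the scattering problem. \emph{Int. J. Mod. Phys. A}, 10, 1995.
\bibitem{BHN08} H.~Berestycki, F.~Hamel, and G.~Nadin. Asymptotic spreading in heterogeneous diffusive excitable media. \emph{J. Funct. Anal.}, 255, 2008.
\bibitem{BHR25} N.~Boutillon, F.~Hamel, and L.~Roques. Periodic KPP equations: new insights into persistence, spreading, and the role of advection. arXiv:2503.20390, 2025.
\bibitem{CdV05} Y.~Colin de Verdi\`ere. Bohr-Sommerfeld rules to all orders. \emph{Ann. Henri Poincar\'e}, 6, 2005.
\bibitem{CdV11} Y.~Colin de Verdi\`ere. A semi-classical inverse problem II: reconstruction of the potential. In \emph{Geometric Aspects of Analysis and Mechanics}. Birkh\"auser, 2011. arXiv:0802.1643.
\bibitem{Dei78} P.~Deift. Applications of a commutation formula. \emph{Duke Math. J.}, 45, 1978.
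\bibitem{Dun32} J.~L. Dunham. The Wentzel-Brillouin-Kramers method of solving the wave equation. \emph{Phys. Rev.}, 41, 1932.
\bibitem{DF98} G.~Dunne and J.~Feinberg. Self-isospectral periodic potentials and supersymmetric quantum mechanics. \emph{Phys. Rev. D}, 57, 1998.
\bibitem{FHS26} D.~Farrell, A.~Holloway, and N.~Savale. Inverse spectral results for the magnetic Schr\"odinger operator in low dimensions. arXiv:2610.01479, 2026.
\bibitem{FMRS02} D.~J. Fern\'andez~C., B.~Mielnik, O.~Rosas-Ortiz, and B.~F. Samsonov. The phenomenon of Darboux displacements. \emph{Phys. Lett. A}, 294, 2002. arXiv:quant-ph/0302204.
\bibitem{GF79} J.~G\"artner and M.~I. Freidlin. On the propagation of concentration waves in periodic and random media. \emph{Soviet Math. Dokl.}, 20, 1979.
\bibitem{GPY89} J.~E. Goodman, J.~Pach, and C.~K. Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. \emph{Amer. Math. Monthly}, 96, 1989.
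\bibitem{Gur95} D.~Gurarie. Semiclassical eigenvalues and shape problems on surfaces of revolution. \emph{J. Math. Phys.}, 36, 1995.
\bibitem{HS84} B.~Helffer and J.~Sj\"ostrand. Multiple wells in the semi-classical limit I. \emph{Comm. Partial Differential Equations}, 9, 1984.
\bibitem{Hor72} R.~D. Horowitz. Characters of free groups represented in the two-dimensional special linear group. \emph{Comm. Pure Appl. Math.}, 25, 1972.
\bibitem{KLR67} J.~B. Krieger, M.~L. Lewis, and C.~Rosenzweig. Use of the WKB method for obtaining energy eigenvalues. \emph{J. Chem. Phys.}, 47, 1967.
\bibitem{MW66} W.~Magnus and S.~Winkler. \emph{Hill's Equation}. Interscience, 1966.
\bibitem{Nad10} G.~Nadin. The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator. \emph{SIAM J. Math. Anal.}, 41, 2010.
\bibitem{Wei02} H.~F. Weinberger. On spreading speeds and traveling waves for growth and migration models in a periodic habitat. \emph{J. Math. Biol.}, 45, 2002.
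\end{thebibliography}

\end{document}
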